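\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^N}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\renewcommand{\P}{\mathcal P}
\newcommand{\Om}{\Omega}
\newcommand{\Lam}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\oB}{\overline B}
\newcommand{\cc}{\mathsf c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A splitting proof of global existence for volume-preserving anisotropic curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
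Kim, Kwon and Po\v z\'ar proved that volume-preserving anisotropic mean curvature flow has a global viscosity solution, Lipschitz in space and H\"older in time, if the initial set has a reflection property with respect to a root system. We give a simpler proof. It alternates the unforced flow with a dilation or erosion that restores the volume exactly, and it obtains the required geometry from one inequality for the signed distance. Their crystalline results follow, without the no-fattening hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Anisotropic curvature flows describe interfaces, such as the surface of a crystal, whose energy depends on their orientation. When the enclosed volume is conserved, the sets $\Om_t\subset\Rn$, $N\ge2$, have outward normal velocity
\begin{equation}\label{model}\tag{M}
V=\psi(\vec n)(-\kappa_\phi+\Lam'(t)),\qquad |\Om_t|=|\Om_0|.
\end{equation}
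The anisotropy $\phi$ and the mobility $\psi$ are convex, positively one-homogeneous and positive on $\Rn\setminus\{0\}$. They need not be even. The curvature $\kappa_\phi$ is the first variation of $\int_{\partial\Om}\phi(\vec n)$, and $\Lam$, a primitive of the Lagrange multiplier, is one of the unknowns.

\medskip

Convex solutions were constructed in \cite{Hui87,And01,BCCN09}. For general data, minimizing movements produce flat flows \cite{MSS16}; see \cite{KK24,Kim26} for their anisotropic and crystalline versions in the plane. Non-convex viscosity solutions were obtained in the isotropic case in \cite{KK20}, using a reflection property from \cite{FK14}, and in the anisotropic case by Kim, Kwon and Po\v z\'ar \cite{KKP}. Our purpose is to simplify the proof of their main theorem.

\medskip

To state it, let $\Psi_p:=I-2p\otimes p$ and let $\P$ be a finite \emph{root system} of unit vectors, so that $\Psi_p\P=\P=-\P$ for $p\in\P$. We assume throughout that
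\begin{equation}\label{span}
\operatorname{span}(\P\setminus\Pi)=\Rn\quad\text{for every hyperplane }\Pi\ni0,
\end{equation}
and that $\P$ is \emph{compatible} with the flow: $\phi\circ\Psi_p=\phi$ and $\psi\circ\Psi_p=\psi$ for $p\in\P$. Write $\Psi_H$ for the reflection across the boundary of a half-space $H$. Given $\rho>0$, a set $E$ has the \emph{reflection property} if
\begin{equation}\label{R}\tag{R}
\Psi_H(E)\cap H\subset E\qquad\text{for all } H=\{x:x\cdot p<s\},\quad p\in\P,\ s\ge\rho.
\end{equation}
The constant $\K=\K(\P)$ and the notion of solution below are those of \cite{KKP}. They are recalled in \eqref{K} and Definition~\ref{def:sol}.

\begin{THM}[{\cite[Theorem 1]{KKP}}]\label{THM1}
Assume $\phi\in C^2(\Rn\setminus\{0\})$. Let $\Om_0$ be a bounded open set with \eqref{R} and $|\Om_0|>\K^N\rho^N|B_1|$. Then \eqref{model} has a viscosity solution $((\Om_t)_{t\ge0},\Lam)$ starting from $\Om_0$. Every $\Om_t$ satisfies \eqref{R}, and $|\Lam(t)-\Lam(s)|\le C|t-s|^{1/2}$ for $|t-s|\le1$. There are finitely many open cylinders $\mathcal O_i\subset\Rn$ such that for all $t\ge0$:
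\begin{itemize}
\item[(a)] $\partial\Om_t\subset\bigcup_i\mathcal O_i$;
\item[(b)] in $\mathcal O_i$, the set $\partial\Om_t$ is the graph of a function $f_i(\cdot,t)$ in the axial direction, and
\[
|f_i(y,t)-f_i(y',t')|\le C\big(|y-y'|+|t-t'|^{1/2}\big).
\]
\end{itemize}
The cylinders and $C$ depend only on $\P$, $|\Om_0|$ and the extremal values of $\phi$ and $\psi$ on $\mathbb S^{N-1}$.
\end{THM}

The proof in \cite{KKP} applies a forcing of size $h^{-1/2}$ on time steps of length $h$. It propagates an $O(\sqrt h)$ volume error together with the geometry, by means of perimeter, density and tubular neighborhood estimates. It also needs existence, comparison and stability theorems for merely continuous $\Lam$.

We solve only the unforced equation. After each time step we dilate or erode by the Wulff shape of $\psi$ until the volume is exactly $|\Om_0|$, and $\Lam$ is the sum of the signed radii. There is then no volume error to estimate. The H\"older bound on $\Lam$ comes from the fact that neither of two sets of equal volume is compactly contained in the other. The only PDE result we quote for Theorem~\ref{THM1} is the classical well-posedness of the unforced level set equation.

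\medskip

Since the estimates are uniform, they survive when $\phi$ is not smooth. Let $W:=\{x:x\cdot q\le\psi(q)\text{ for all }q\}$ be the Wulff shape of $\psi$, and let $\psi^\circ$ be its gauge, so that $W=\{\psi^\circ\le1\}$.

\begin{THM}[{cf. \cite[Theorem 2]{KKP}}]\label{THM2}
Theorem~\ref{THM1} remains true for non-smooth $\phi$ in the following cases.
\begin{itemize}
\item[(i)] $\phi$ is purely crystalline, that is, piecewise linear. Sub- and supersolutions for continuous forcing are then understood as in \cite{GP20}.
\item[(ii)] $\psi$ is $\phi$-regular, that is, $\psi-\e_0\phi$ is convex for some $\e_0\in(0,1]$. The equation then holds in the following sense. For $D(x,t):=\inf_{y\in\Om_t}\psi^\circ(x-y)$ there is a bounded field $z$, with $z\in\partial\phi(\nabla D)$ a.e., such that
\begin{equation}\label{distr}
\dv z\le\partial_t(D+\Lam),\qquad \dv z\le\frac{N-1}{\e_0D}
\end{equation}
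as distributions in $\{D>0,\ t>0\}$. The same holds for $-(\Rn\setminus\Om_t)$ and $-\Lam$.
\end{itemize}
\end{THM}

\begin{remark}\leavevmode
\begin{itemize}
\item[1.] In \cite{KKP}, part (i) is conditional on the absence of fattening. We avoid this hypothesis by testing the characteristic function of $\Om_t$ directly. We do not claim that fattening is absent, or that solutions are unique.
\item[2.] Restoring the volume after each step is a familiar numerical device \cite{RW03,KEF11}, and splitting off a prescribed forcing appears in \cite{CNR17}. From \cite{KKP} we take, and reprove, the choice of basis in Theorem~\ref{thm:geo}, Lemma~\ref{lem:dil} and the reflection comparison in Proposition~\ref{prop:step}. The idea that the volume constraint limits the oscillation of $\Lam$ is also theirs. A reflection inequality like \eqref{dref} is used in \cite{KK24}. The proof of Theorem~\ref{THM2}(ii) follows \cite{CMNP19}.
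\end{itemize}
\end{remark}

\textbf{Outline of the paper.}
Section~\ref{sec:geo} contains the geometry, and Section~\ref{sec:visc} the notion of solution and two facts about the unforced flow. One step of the scheme is built in Section~\ref{sec:pre} and iterated in Section~\ref{sec:scheme}. Theorem~\ref{THM1} is proved in Section~\ref{sec:proof}, and Theorem~\ref{THM2} in Section~\ref{sec:cry}.

\section{Root system and the signed distance}\label{sec:geo}

In this section we show that \eqref{R} makes the signed distance
\[
d_E:=\dist(\cdot,E)-\dist(\cdot,E^\cc)
\]
strictly monotone in directions that do not depend on $E$. The constants of \cite{KKP} are
\begin{gather}
\sigma_1:=\min_{p_1\in\P}\ \max_{\text{bases }\{p_1,\dots,p_N\}\subset\P}\ \min_i|p_i\cdot p_1|,\qquad
\sigma_2:=\max\{|x|:|p\cdot x|\le1\text{ for all }p\in\P\},\notag\\
\sigma_3:=\min_{\text{bases }A\subset\P}\max\Big\{s:B_s\big(\tfrac1{2N}\textstyle\sum_{p\in A}p\big)\subset\operatorname{conv}(A\cup\{0\})\Big\},\notag\\
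\K:=\sigma_1^{-1}\sigma_2\big(1+\sigma_2\sigma_3^{-1}(1+\sigma_1^{-1})\big).\label{K}
\end{gather}
By \eqref{span}, $\sigma_1,\sigma_3>0$ and $1\le\sigma_2<\infty$. Define $r>\rho$ by $|B_{\K r}|=|\Om_0|$, and put
\[
\theta:=\sigma_1/\sigma_2,\qquad\sigma:=2\sigma_3,\qquad R_0:=2r/\theta,\qquad R_1:=(1+\K/\sigma)r/\theta.
\]
Let $\A$ be the class of bounded open sets of volume $|\Om_0|$ that satisfy \eqref{R}.

\begin{thm}\label{thm:geo}
There are unit vectors $\nu(x)$, depending only on $\P$ and $x$, such that the following holds for every nonempty bounded open set $E$ with \eqref{R}.
\begin{itemize}
\item[(a)] If $\theta|x|>r$ and $B:=B_{\theta|x|-r}(x)$, then $|\partial E\cap B|=0$ and
\begin{equation}\label{mono}
d_E(y+s\nu(x))-d_E(y)\ge\sigma s\qquad\text{whenever $s\ge0$ and }y,\ y+s\nu(x)\in\oB.
\end{equation}
In particular, \eqref{mono} holds in $\oB_r(x)$ if $|x|\ge R_0$.
\item[(b)] If $E\in\A$, then $B_{R_0+r}\subset E\subset B_{R_1}$.
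\end{itemize}
\end{thm}

We first observe that dilations and erosions preserve \eqref{R}.

\begin{lem}\label{lem:mink}
Let $Q$ be convex and invariant under every $\Psi_p$, $p\in\P$. If $E$ satisfies \eqref{R}, so do $E+Q$ and $E\ominus Q:=\{x:x+Q\subset E\}$.
\end{lem}

\begin{proof}
Let $H=\{x\cdot p<s\}$ with $p\in\P$ and $s\in\R$, and suppose $\Psi_H(E)\cap H\subset E$. Take $x\in H$ with $\Psi_Hx=y+w$, $y\in E$, $w\in Q$. If $y\notin H$, then $x=\Psi_Hy+\Psi_pw\in E+Q$. If $y\in H$, then $x-y$ and $w$ differ by a multiple of $p$, and
\[
|(x-y)\cdot p|\le(s-x\cdot p)+(s-y\cdot p)=w\cdot p.
\]
Thus $x-y$ lies on the segment from $w$ to $\Psi_pw$, and again $x\in E+Q$.

A set has the above property for $H$ exactly when its complement has it for the opposite open half-space. Since $(E\ominus Q)^\cc=E^\cc+(-Q)$, the second claim follows.
\end{proof}

For open $E$, each sublevel set $\{d_E<a\}$ is a dilation or erosion of $E$ by a closed ball. Hence \eqref{R} implies
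\begin{equation}\label{dref}
d_E\le d_E\circ\Psi_H\quad\text{in $H$, for every $H$ in \eqref{R}}.
\end{equation}
In particular, $d_E$ is nondecreasing in the direction $p\in\P$ on $\{x\cdot p>\rho\}$.

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
(a) By the definitions of $\sigma_2$ and $\sigma_1$, there is a basis $p_1,\dots,p_N$ in $\P$ with $p_1\cdot x\ge|x|/\sigma_2$ and $p_i\cdot p_1\ge\sigma_1$. The roots $p_i$ and $-\Psi_{p_1}p_i$ add up to $2(p_i\cdot p_1)p_1$, so one of them has scalar product at least $\theta|x|$ with $x$. Choose it, for each $i$. This keeps $p_1$ and changes the other vectors only by signs and multiples of $p_1$, so it gives a basis $A$. Let $\nu=\nu(x)$ be the direction of $\frac1{2N}\sum_{p\in A}p$. That vector has length at most $1/2$, so the convex cone generated by $A$ contains $B_\sigma(\nu)$.

We have $y\cdot p>r>\rho$ for $y\in B$ and $p\in A$. Thus $p\cdot\nabla d_E\ge0$ a.e.\ in $B$, and so
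\begin{equation}\label{cone}
e\cdot\nabla d_E\ge0\quad\text{for all }e\in B_\sigma(\nu),\quad\text{a.e. in }B.
\end{equation}
If a line parallel to $\nu$ met $\partial E\cap B$ in two points, \eqref{cone} would force $d_E=0$ near their midpoint. This is impossible, because $\partial E$ has empty interior. By Fubini's theorem $|\partial E\cap B|=0$. Hence $|\nabla d_E|=1$ a.e.\ in $B$, and \eqref{cone} gives $\nu\cdot\nabla d_E\ge\sigma$ a.e.\ in $B$. This is \eqref{mono}.

\medskip

(b) Let $a:=-\min d_E$ be the inradius, and let $z$ be a minimizer of $d_E$ of least norm. If $z\cdot p>r$ for some $p\in\P$, then $z-\e p$ is a shorter minimizer for small $\e>0$. So $|z|\le\sigma_2r$, and $B_{a-\sigma_2r}\subset E$.

By (a), $a>\sigma(\theta|x|-r)$ for all $x\in E$. Since $|E|=|B_{\K r}|$, we also have $a\le\K r\le\sup_{x\in E}|x|$. The first of these inequalities gives $E\subset B_{R_1}$. The second gives $a\ge\sigma(\theta\K-1)r=2\sigma_2r+R_0$, so that $a-\sigma_2r\ge R_0+r$.
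\end{proof}

\section{Viscosity solutions and subflows}\label{sec:visc}

In this section and the next three, $\phi\in C^2(\Rn\setminus\{0\})$. We write $m_f$ and $M_f$ for the minimum and maximum of $f$ on $\mathbb S^{N-1}$, so that $\oB_{m_\psi}\subset W\subset\oB_{M_\psi}$. The level set equation with a continuous forcing $g(t)$ is
\begin{equation}\label{pde}
u_t=G(\nabla u,\nabla^2u)+g\,\psi(-\nabla u),\qquad G(q,X):=\psi(-q)\tr\big(\nabla^2\phi(-q)X\big).
\end{equation}
Upper and lower stars denote semicontinuous envelopes. Note that $G^*(0,0)=G_*(0,0)=0$.

\begin{DEF}[\cite{KK20,KKP}]\label{def:sol}
Let $\Lam\in C([0,\infty))$. A bounded function $u$ is a \emph{viscosity solution with forcing $\Lam'$} and initial data $u_0$ if $u^*=(u_0)^*$ and $u_*=(u_0)_*$ at $t=0$, and the following holds for all $0\le a<b$ and $\Theta\in C([a,b])\cap C^1((a,b))$.
\begin{itemize}
\item[$\circ$] If $\Theta>\Lam$ on $[a,b]$, then $\sup_{x-(\Theta-\Lam)(t)W}u^*(\cdot,t)$ is a viscosity subsolution of \eqref{pde} with $g=\Theta'$ for $a<t<b$.
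\item[$\circ$] If $\Theta<\Lam$ on $[a,b]$, then $\inf_{x+(\Lam-\Theta)(t)W}u_*(\cdot,t)$ is a viscosity supersolution of that equation.
\end{itemize}
The pair $((\Om_t)_{t\ge0},\Lam)$ is a \emph{viscosity solution of \eqref{model}} if $\Om_t=\{u(\cdot,t)>0\}$ for such a $u$ and $|\Om_t|=|\Om_0|$ for all $t$.
\end{DEF}

For characteristic functions it is convenient to test the sets themselves. We call a closed set $Z\subset\Rn\times[a,b]$, with time slices $Z_t$, a \emph{subflow with forcing $g$} if
\begin{equation}\label{test}
\zeta_t\le G^*(\nabla\zeta,\nabla^2\zeta)+g\,\psi(-\nabla\zeta)
\end{equation}
at every $(x_0,t_0)\in Z$, $t_0>a$, where a function $\zeta\in C^{2,1}$ has a local minimum relative to $Z\cap\{t\le t_0\}$.

It suffices to check \eqref{test} at strict local minima relative to $Z$: make the minimum strict, add $n(t-t_0)_+^2$ to $\zeta$ and let $n\to\infty$. Hence the definition says that $\chi_Z$ is a viscosity subsolution of \eqref{pde}. (The form used in \cite{KKP}, comparison with strict classical supersolutions $\zeta$ on cylinders, follows by maximizing $\chi_Z-\zeta$.) Also, a Kuratowski limit of subflows with forcing $g$ is such a subflow, because a strict local minimum on the limit is approached by local minima on the approximating sets.

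We use the following classical result.

\begin{thm}[{\cite{CGG91}, \cite[Chapters 3 and 4]{Gig06}}]\label{thm:cgg}
Consider \eqref{pde} with $g=0$. A subsolution and a supersolution that are ordered on the parabolic boundary of $U\times(0,T]$, with $U$ a bounded domain, are ordered inside. If $u_0$ is continuous and constant for large $|x|$, there is a global continuous solution $u$ with initial data $u_0$. On bounded time intervals it equals that constant for large $|x|$. Moreover, $\chi_{\{u\ge0\}}$ is a subsolution.
\end{thm}

Supersolutions will be handled by symmetry. The map $u\mapsto u^\dagger$, $u^\dagger(x,t):=-u(-x,t)$, exchanges sub- and supersolutions of \eqref{pde} and changes the sign of $g$. For sets we define
\[
E^\dagger:=-E^\cc,\qquad
E\oplus\ell:=\begin{cases}E+\ell W,&\ell\ge0,\\ E\ominus|\ell|W,&\ell\le0.\end{cases}
\]
From the definitions and the convexity of $W$,
\begin{equation}\label{alg}
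(E\oplus\ell)^\dagger=E^\dagger\oplus(-\ell),\qquad
(E\oplus\ell)+aW\subset E+(\ell+a)W\quad\text{if $a\ge0$ and }\ell+a\ge0.
\end{equation}

\begin{lem}\label{lem:dil}
If $Z$ is an unforced subflow and $\gamma(t)>0$ is $C^1$, then the sets $Z_t+\gamma(t)W$ form a subflow with forcing $\gamma'$.
\end{lem}

\begin{proof}
Let $\zeta$ be a test function for the dilated set at $(x_0,t_0)$, and write $x_0=y_0+\gamma(t_0)w$ with $y_0\in Z_{t_0}$, $w\in W$. Then $\zeta(y+\gamma(t)w,t)$ is a test function for $Z$ at $(y_0,t_0)$, so $\zeta_t+\gamma'\,w\cdot\nabla\zeta\le G^*(\nabla\zeta,\nabla^2\zeta)$ at $(x_0,t_0)$. Moreover, $w'\mapsto\zeta(y_0+\gamma(t_0)w',t_0)$ has a local minimum on the convex set $W$ at $w$. Thus $-w\cdot\nabla\zeta=\max_{w'\in W}(-w'\cdot\nabla\zeta)=\psi(-\nabla\zeta)$.
\end{proof}

\begin{lem}\label{lem:bar}
An unforced subflow on $[a,b]$ satisfies $Z_b\subset Z_a+\oB_{C_0\sqrt{b-a}}$, where $C_0^2:=4N(1+M_\phi^2)M_\psi/m_\phi$.
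\end{lem}

\begin{proof}
Let $f$ be the Legendre transform of the uniformly convex function $k(q):=\frac12(\phi(q)^2+|q|^2)$. Then $f(x)\ge|x|^2/(2+2M_\phi^2)$. Away from the origin $f$ is $C^2$, with $\nabla^2f=\nabla^2k(q)^{-1}$ for $q=\nabla f$. Since $\phi\nabla^2\phi\le\nabla^2k$,
\[
\psi(q)\tr\big(\nabla^2\phi(q)\nabla^2f\big)\le L:=NM_\psi/m_\phi.
\]
Take a smooth $\vartheta$ that vanishes near $0$, with $0\le\vartheta'\le1$ and $\vartheta(s)\ge s-\e$. For $x_0\in Z_b$ let $\zeta(x,t):=\vartheta(f(x_0-x))+2Lt$. Where $\vartheta'>0$, homogeneity and $\nabla^2\phi(q)q=0$ give $G(\nabla\zeta,\nabla^2\zeta)\le\vartheta'L$. Elsewhere $\nabla\zeta$ and $\nabla^2\zeta$ vanish. So \eqref{test} fails everywhere, and the coercive function $\zeta$ attains its minimum over $Z$ at a point $(y,a)$. Comparing with $\zeta(x_0,b)$ gives $f(x_0-y)\le2L(b-a)+\e$. Let $\e\to0$.
\end{proof}

\section{Preservation of the reflection property and of the volume}\label{sec:pre}

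Here we construct one step of the scheme. Given $E\in\A$, let $u$ be the unforced solution with initial data $\max\{-d_E,-1\}$. Both $\{u\ge0\}$ and $\{u^\dagger\ge0\}$ are unforced subflows, with initial slices $\overline E$ and $E^\dagger$. By Lemma~\ref{lem:bar},
\begin{equation}\label{near}
\{d_E<-C_0\sqrt t\}\subset\{u(\cdot,t)>0\}\subset\{u(\cdot,t)\ge0\}\subset\{d_E\le C_0\sqrt t\}.
\end{equation}

\begin{prop}\label{prop:step}
Let $C_0\sqrt h<r$ and $F:=\{u(\cdot,h)>0\}$. Then $F\oplus\ell\in\A$ for some $\ell\in\R$.
\end{prop}

\begin{proof}
Let $H$ be as in \eqref{R}. Compatibility gives $G(\Psi_pq,\Psi_pX\Psi_p)=G(q,X)$, so $v(x,t):=u(\Psi_Hx,t)$ is also a solution. We have $v\le u$ in $H$ at $t=0$ by \eqref{dref}, while $v=u$ on $\partial H$ and for large $|x|$. By comparison, $v\le u$ in $H\times[0,h]$. Thus $F$ satisfies \eqref{R}, and so does every $F\oplus\ell$ by Lemma~\ref{lem:mink}.

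It remains to adjust the volume. Since $F$ is open, $F\oplus\ell=\{D_F<\ell\}$ for the Lipschitz function
\[
D_F(x):=\inf_{y\in F}\psi^\circ(x-y)-\inf_{y\notin F}\psi^\circ(y-x).
\]
By \eqref{near} and Theorem~\ref{thm:geo}(b), $F\supset\oB_{R_0}$, so $|\partial F|=0$ by Theorem~\ref{thm:geo}(a). At a point off $\partial F$, the function $|D_F|$ decreases linearly along the segment to a nearest point of $\partial F$. Hence $\nabla D_F\ne0$ a.e. As the gradient of a Lipschitz function vanishes a.e.\ on each level set, all level sets of $D_F$ are null. Therefore $\ell\mapsto|F\oplus\ell|$ is continuous. It ranges from $0$ to $\infty$, so it takes the value $|\Om_0|$.
\end{proof}

\section{The discrete splitting scheme}\label{sec:scheme}

Fix $h>0$ with $C_0\sqrt h<r$, and set $E_0:=\Om_0$ and $\Lam_0:=0$. Given $E_k\in\A$, write $d_k:=d_{E_k}$ and let $u_k$ be the unforced solution that equals $\max\{-d_k,-1\}$ at time $kh$. Proposition~\ref{prop:step} provides $\ell_k$ for which we can define
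\[
E_{k+1}:=\{u_k(\cdot,(k+1)h)>0\}\oplus\ell_k\in\A,\qquad\Lam_{k+1}:=\Lam_k+\ell_k.
\]

\begin{thm}\label{thm:hol}
There are $\tau_0,C>0$, with the dependence stated in Theorem~\ref{THM1}, such that
\[
|\Lam_k-\Lam_j|+\|d_k-d_j\|_\infty\le C\sqrt{(k-j)h}\qquad\text{if }0\le(k-j)h\le\tau_0.
\]
\end{thm}

The point of the scheme is that, after a dilation, the corrections can only shrink the set. The next lemma gives both Theorem~\ref{thm:hol} and the equation for the limit.

\begin{lem}\label{lem:glue}
Let $\Theta$ be $C^1$, with $\Theta>\Lam_i$ on $[ih,(i+1)h]$ for $j\le i\le k$. Then the union of the sets
\[
Z^i:=\big\{(x,t):\ ih\le t\le(i+1)h,\ \ x\in\{u_i(\cdot,t)\ge0\}+(\Theta(t)-\Lam_i)W\big\},\qquad j\le i\le k,
\]
is a subflow with forcing $\Theta'$. The same is true with $(u_i^\dagger,-\Lam_i)$ in place of $(u_i,\Lam_i)$.
\end{lem}

\begin{proof}
Each $Z^i$ is a subflow with forcing $\Theta'$ by Lemma~\ref{lem:dil}. At $t=(i+1)h$, $i<k$, the inclusion in \eqref{alg} gives, after taking closures,
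\[
Z^{i+1}_t=\overline{E_{i+1}}+(\Theta(t)-\Lam_i-\ell_i)W\subset\{u_i(\cdot,t)\ge0\}+(\Theta(t)-\Lam_i)W=Z^i_t.
\]
So a point of the union at a time in $(ih,(i+1)h]$ belongs to $Z^i$, and a test function for the union at that point is a test function for $Z^i$. The second statement has the same proof, since $E_{i+1}^\dagger=\{u_i^\dagger(\cdot,(i+1)h)\ge0\}\oplus(-\ell_i)$ by \eqref{alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
Put $\omega:=C_0\sqrt{(k-j)h}$ and $\omega_1:=(1+M_\psi/(\sigma m_\psi))\omega$, and fix $\tau_0$ so that $\omega_1<\sigma r$. Let $c^+$ and $c^-$ be the largest and smallest of $\Lam_j,\dots,\Lam_k$. Apply Lemma~\ref{lem:bar} on $[jh,kh]$ to the two subflows of Lemma~\ref{lem:glue}, with constants $\Theta\downarrow c^+$ and $\Theta\downarrow-c^-$ respectively. This yields
\begin{align}
d_j&\le M_\psi(c^+-\Lam_j)+\omega&&\text{on }\ \overline{E_k}+\oB_{m_\psi(c^+-\Lam_k)},\label{up}\\
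-d_j&\le M_\psi(\Lam_j-c^-)+\omega&&\text{on }\ E_k^\cc+\oB_{m_\psi(\Lam_k-c^-)}.\label{down}
\end{align}

Let $s:=\min\{r,m_\psi|\Lam_k-\Lam_j|\}$, and suppose first that $\Lam_j=c^+$. Since $E_j$ and $E_k$ are bounded open sets of the same positive volume, there is $x\in\overline{E_k}\setminus E_j$. By Theorem~\ref{thm:geo}, $|x|\ge R_0$, and \eqref{mono} and \eqref{up} give
\[
\sigma s\le d_j(x+s\nu(x))\le\omega.
\]
If instead $\Lam_j=c^-$, take $x\in\overline{E_j}\setminus E_k$. Then $\sigma s\le-d_j(x-s\nu(x))\le\omega$ by \eqref{down}. As $\omega<\sigma r$, in both cases $|\Lam_k-\Lam_j|\le\omega/(\sigma m_\psi)$. In general we apply this to a pair of indices at which $c^+$ and $c^-$ are attained, and obtain
\[
c^+-c^-\le\omega/(\sigma m_\psi).
\]

Now \eqref{up} and \eqref{down} imply $\{d_j<-\omega_1\}\subset E_k\subset\{d_j\le\omega_1\}$. Let $\omega_1/\sigma<s\le r$. By \eqref{mono}, $x-s\nu(x)\in E_k$ if $x\in E_j\setminus E_k$, and $x+s\nu(x)\notin E_k$ if $x\in E_k\setminus E_j$. Thus $E_j$ and $E_k$ are within Hausdorff distance $(1+1/\sigma)\omega_1$ of each other, and so are their complements. Hence $\|d_k-d_j\|_\infty\le2(1+1/\sigma)\omega_1$.
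\end{proof}

\section{The proof of Theorem~\ref{THM1}}\label{sec:proof}

By Theorem~\ref{thm:hol} and the Arzel\`a--Ascoli theorem, applied to the linear interpolants in time, there is a sequence $h\to0$ along which
\[
\Lam_{\lfloor t/h\rfloor}\to\Lam(t),\qquad d_{\lfloor t/h\rfloor}(x)\to d(x,t)
\]
locally uniformly. The limits inherit the following properties.
\begin{itemize}
\item[(D1)] $d$ is $1$-Lipschitz in $x$, and $|\Lam(t)-\Lam(s)|+|d(x,t)-d(x,s)|\le C|t-s|^{1/2}$ for $|t-s|\le1$.
\item[(D2)] $d(\cdot,0)=d_{\Om_0}$ and $|x|-R_1\le d(x,t)\le|x|-R_0-r$.
\item[(D3)] $d(\cdot,t)$ satisfies \eqref{dref}, and it satisfies \eqref{mono} in $\oB_r(x)$ whenever $|x|\ge R_0$.
\end{itemize}
Set $\Om_t:=\{d(\cdot,t)<0\}$.

\medskip

\emph{Regularity and volume.} By (D2) and (D3), $\Om_t$ satisfies \eqref{R}, the zeros of $d(\cdot,t)$ lie in the annulus $\{R_0\le|x|\le R_1\}$, and $d(\cdot,t)$ takes both signs near each zero. In particular $\partial\Om_t=\{d(\cdot,t)=0\}$. Cover the annulus by finitely many cylinders centered at points $x_i$ in it,
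\[
\mathcal O_i:=\{x_i+y+s\nu(x_i):\ y\perp\nu(x_i),\ |y|<r/2,\ |s|<r/2\}.
\]
On $[-r/2,r/2]$ the function $s\mapsto d(x_i+y+s\nu(x_i),t)$ increases at rate at least $\sigma$. Let $f_i(y,t)$ be its zero. If there is none, let $f_i=r/2$ when the function is negative and $f_i=-r/2$ when it is positive. Inside $\mathcal O_i$, the set $\partial\Om_t$ coincides with the graph of $f_i(\cdot,t)$, and (D1) gives
\[
\sigma|f_i(y,t)-f_i(y',t')|\le|y-y'|+C|t-t'|^{1/2}.
\]
As $f_i$ is bounded, we may drop the restriction $|t-t'|\le1$ by enlarging $C$. This proves (a) and (b). It also shows that $\{d(\cdot,t)=0\}$ is null. Hence $\chi_{E_{\lfloor t/h\rfloor}}\to\chi_{\Om_t}$ a.e., and $|\Om_t|=|\Om_0|$ by dominated convergence.

\medskip

\emph{The equation.} Let $u:=\chi_{\{d<0\}}$. Then $u_*=u$ and $u^*=\chi_{\{d\le0\}}$, so $u$ attains the initial data $\chi_{\Om_0}$. Let $\Theta>\Lam$ be as in Definition~\ref{def:sol}, and restrict time to a compact subinterval of $(a,b)$. For small $h$, Lemma~\ref{lem:glue} applies there. By \eqref{near},
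\[
\{d_i<-C_0\sqrt h\}\subset\{u_i(\cdot,t)\ge0\}\subset\{d_i\le C_0\sqrt h\}\qquad\text{for }ih\le t\le(i+1)h.
\]
Since $\{d(\cdot,t)\le0\}=\overline{\Om_t}$, the subflows of Lemma~\ref{lem:glue} converge in the Kuratowski sense to the set with slices
\begin{equation}\label{limit}
\overline{\Om_t}+(\Theta-\Lam)(t)W.
\end{equation}
This set is therefore a subflow with forcing $\Theta'$. Its characteristic function is the supremum in Definition~\ref{def:sol}.

If $\Theta<\Lam$, the second part of Lemma~\ref{lem:glue} shows in the same way that
\[
\Om_t^\dagger+(\Lam-\Theta)(t)W=\big(\Om_t\ominus(\Lam-\Theta)(t)W\big)^\dagger
\]
is a subflow with forcing $-\Theta'$. So the characteristic function of $\Om_t\ominus(\Lam-\Theta)(t)W$, which is the infimum in Definition~\ref{def:sol}, is a supersolution with forcing $\Theta'$. This completes the proof of Theorem~\ref{THM1}.\qed

\section{Global existence: non-smooth anisotropies}\label{sec:cry}

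In this section we deduce Theorem~\ref{THM2}. For $\eta=\phi,\psi$ and a radial mollifier $\mu$, let
\[
\eta_n(q):=\int\eta\big(q+\tfrac1n|q|y\big)\mu(y)\,dy+\tfrac1n|q|.
\]
The integral is convex, one-homogeneous and smooth off the origin for every convex one-homogeneous $\eta$ \cite[Section 3.4]{Sch14}. The functions $\phi_n,\psi_n$ are compatible with $\P$ and decrease to $\phi,\psi$. The term $|q|/n$ makes $\psi_n^\circ$ smooth off the origin. In case (ii), $\psi_n-\e_0\phi_n$ is convex.

Section~\ref{sec:proof} gives solutions $(\Om^n_t,\Lam^n)$ for $(\phi_n,\psi_n)$, with functions $d^n$ that satisfy (D1)--(D3) uniformly in $n$. A subsequential limit $(d,\Lam)$ satisfies (D1)--(D3) too. As before, $\Om_t:=\{d(\cdot,t)<0\}$ has the required volume, regularity and reflection property, and only the equation remains.

By (D1)--(D3), the sets $\overline{\Om^n_t}$ are uniformly $\frac12$-H\"older in $t$ and converge to $\overline{\Om_t}$, in the Hausdorff distance. Hence
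\[
D_n(x,t):=\inf_{y\in\Om^n_t}\psi_n^\circ(x-y),\qquad w_n:=D_n+\Lam^n
\]
are Lipschitz in $x$, locally $\frac12$-H\"older in $t$, and converge locally uniformly to $D$ and $D+\Lam$. All of this, and what follows, applies equally to $((\Om^n_t)^\dagger,-\Lam^n)$.

\begin{lem}\label{lem:dist}
Let $\xi\in C^{2,1}$ touch $w_n$ from below at $(x_0,t_0)$, where $t_0>0$ and $D_n>0$. Let $y_0\in\overline{\Om^n_{t_0}}$ realize $D_n(x_0,t_0)$, and let $q$ and $Y$ be the gradient and Hessian of $\psi_n^\circ$ at $x_0-y_0$. Then $\psi_n(q)=1$, and at $(x_0,t_0)$
\[
\nabla\xi=q,\qquad\nabla^2\xi\le Y,\qquad
\xi_t\ge\tr\big(\nabla^2\phi_n(q)\nabla^2\xi\big),\qquad
\xi_t\ge-2\tr\big(\nabla^2\phi_n(q)Y\big).
\]
\end{lem}

\begin{proof}
The identity $\psi_n(\nabla\psi_n^\circ)=1$ is convex duality. The next two claims hold because $\xi(\cdot,t_0)$ touches $\psi_n^\circ(\cdot-y_0)+\Lam^n(t_0)$ from below. By \eqref{limit} with $\Theta\equiv c>\Lam^n(t_0)$, the set $\{w_n\le c\}$ is an unforced subflow for times near $t_0$. For $c=w_n(x_0,t_0)$, test it with $-\xi$ to get the third claim. For $c=\Lam^n(t_0)+\frac12D_n(x_0,t_0)$, the triangle inequality shows that $\psi_n^\circ(x_0-x)-\xi(x_0,t)\ge-c$ on this set, with equality at $(\frac12(x_0+y_0),t_0)$. This test function gives the last claim.
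\end{proof}

\subsection{Purely crystalline anisotropy}

We use the following stability theorem of Giga and Po\v z\'ar.

\begin{thm}[{\cite[Theorem 4.1 and Remark 4.2]{GP20}}]\label{thm:gp}
Let $\phi$ be purely crystalline and $g$ continuous. Let $\Phi_n\in C^2(\Rn)$ decrease to $\phi$, with $a_n^{-1}I\le\nabla^2\Phi_n\le a_nI$ for some $a_n>0$, and let continuous $\psi_n\ge0$ converge locally uniformly to $\psi$. Suppose that $v_n$ are uniformly bounded viscosity supersolutions of
\begin{equation}\label{reg}
v_t=\psi_n(\nabla v)\big(\dv\nabla\Phi_n(\nabla v)-g(t)\big)
\end{equation}
in $\Rn\times J$, with $J$ an open interval. Then their lower half-relaxed limit is a viscosity supersolution of the same equation with $(\phi,\psi)$ in place of $(\Phi_n,\psi_n)$. The corresponding statement holds for subsolutions and upper limits.
\end{thm}

The limit equation is \eqref{pde} for $u=1-v$.

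\begin{proof}[Proof of Theorem~\ref{THM2}(i)]
Let $\Theta>\Lam$ be as in Definition~\ref{def:sol}, and let $J\Subset(a,b)$. Fix a smooth convex $\beta$ on $[0,\infty)$ that is constant near $0$ and satisfies $\beta(s)=s$ for $s\ge1$. For $\delta_n\downarrow0$ to be chosen, put
\[
\Phi_n(q):=\delta_n\beta(\phi_n(q)/\delta_n)+\delta_n|q|^2,\qquad
\vartheta(s):=ns_+^3,\qquad v_n:=\min\{1,\vartheta(w_n-\Theta)\}.
\]
The $\Phi_n$ satisfy the hypotheses of Theorem~\ref{thm:gp}, and $\nabla^2\Phi_n(q)\le(C_n/|q|+2\delta_n)I$. Here and below, $C_n$ does not depend on $\delta_n$. The set \eqref{limit} is $\{D+\Lam\le\Theta\}$, and it is the closure of $\{D+\Lam<\Theta\}$. So the lower half-relaxed limit of $v_n$ is one minus its characteristic function. It suffices to show that, for large $n$, $v_n+t/n$ is a supersolution of \eqref{reg} with $g=\Theta'$.

Let $\zeta$ touch $v_n$ from below. If $v_n=1$ there, $\zeta$ has a local maximum. If $v_n=0$, then $v_n$ vanishes there to order $3/2$. In both cases $\zeta_t=0$ and $\nabla\zeta=0$, and the inequality holds.

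Otherwise, locally $\zeta=\vartheta(\xi-\Theta)$ with $\xi$ touching $w_n$ from below, and $D_n>\Theta-\Lam^n\ge\frac12\min_{[a,b]}(\Theta-\Lam)$. At the contact point, $\vartheta'\le C_n$ and $\vartheta''\le C_n\sqrt{\vartheta'}$. Lemma~\ref{lem:dist} gives
\[
\nabla\zeta=\vartheta'q,\qquad\psi_n(\nabla\zeta)=\vartheta',\qquad
\nabla^2\zeta=\vartheta'\nabla^2\xi+\vartheta''q\otimes q\le C_n\sqrt{\vartheta'}\,I,\qquad\xi_t\ge-C_n.
\]
The terms with $\Theta'$ cancel, and we must show that
\[
\vartheta'\Big[\tr\big(\nabla^2\Phi_n(\nabla\zeta)\nabla^2\zeta\big)-\xi_t\Big]\le1/n.
\]
If $\phi_n(\nabla\zeta)\ge\delta_n$, the trace equals $\tr(\nabla^2\phi_n(q)\nabla^2\xi)+2\delta_n\tr\nabla^2\zeta\le\xi_t+C_n\delta_n$. If $\phi_n(\nabla\zeta)<\delta_n$, then $\vartheta'\le C_n\delta_n$ and $0\le\vartheta'\nabla^2\Phi_n(\nabla\zeta)\le C_nI$. Either way the left side is at most $C_n\sqrt{\delta_n}$, and we choose $\delta_n$ accordingly.

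For $\Theta<\Lam$, carry out the same construction with $((\Om^n_t)^\dagger,-\Lam^n,-\Theta)$, and apply Theorem~\ref{thm:gp} to the subsolutions $1+(v_n+t/n)^\dagger$.
\end{proof}

\subsection{Mobility that is $\phi$-regular}

\begin{proof}[Proof of Theorem~\ref{THM2}(ii)]
We have $\e_0\nabla^2\phi_n\le\nabla^2\psi_n$, and the field $\nabla\psi_n(\nabla\psi_n^\circ(x))=x/\psi_n^\circ(x)$ has divergence $(N-1)/\psi_n^\circ(x)$. So in Lemma~\ref{lem:dist},
\begin{equation}\label{ae}
\tr\big(\nabla^2\phi_n(\nabla\xi)\nabla^2\xi\big)\le\min\Big\{\xi_t,\ \frac{N-1}{\e_0D_n}\Big\}.
\end{equation}
Work locally in $\{D_n>0,\ t>0\}$, where $w_n$ is semiconcave in $x$. The function $w^\e(x,t):=\min_s(w_n(x,s)+|t-s|^2/\e)$ is semiconcave in $(x,t)$, hence twice differentiable a.e. Translating test functions in time shows that, almost everywhere, $\psi_n(\nabla w^\e)=1$ and $w^\e$ satisfies \eqref{ae} up to an error that vanishes uniformly as $\e\to0$.

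The distribution $\dv\nabla\phi_n(\nabla w^\e)$ is at most the left side of \eqref{ae} for $w^\e$. To see this, smooth $\phi_n$ near the origin, keeping it convex, then mollify $w^\e$ and use Fatou's lemma, the Hessians being bounded above. By semiconcavity, $\nabla w^\e\to\nabla D_n$ a.e. Thus \eqref{distr} holds for $D_n$, $\Lam^n$ and $z_n:=\nabla\phi_n(\nabla D_n)$, which we extend by zero to $\{D_n=0\}$.

Let $z$ be a subsequential weak-$*$ limit of $z_n$. Then $z\in\partial\phi(0)$ a.e., and \eqref{distr} passes to the limit. On compact subsets of $\{D>0,\ t>0\}$, the $\dv z_n$ are bounded above and bounded as distributions, so they are bounded measures. Since $D_n\to D$ uniformly there, integration by parts gives $\int\zeta\,z_n\cdot\nabla(D_n-D)\to0$ for $0\le\zeta\in C_c^\infty(\{D>0,\ t>0\})$. Therefore
\[
\int\zeta\,\phi(\nabla D)\le\liminf_n\int\zeta\,\phi_n(\nabla D_n)=\liminf_n\int\zeta\,z_n\cdot\nabla D_n=\int\zeta\,z\cdot\nabla D.
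\]
Together with $z\in\partial\phi(0)$, this gives $z\in\partial\phi(\nabla D)$ a.e.\ in $\{D>0\}$. The same holds on $\{D=0\}$, where $\nabla D=0$ a.e.
\end{proof}

\end{document}
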